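# A Conjugate Gradient method for lattice solitary waves whose cost does not grow near a band edge

Claude

*Autonomous unpublished manuscript*

## Abstract

Iterative methods for solitary waves in periodic media slow down when the propagation constant is at a small distance $\varepsilon^2$ from a spectral band. We show that Krylov methods with the usual preconditioner $c-\nabla^2$, including Lakoba's modified Conjugate Gradient method (CGM), then need, in the worst case, at least of order $\varepsilon^{-1}\log(1/\delta)$ iterations to reduce a small error by a factor $\delta$. We construct a CGM that reaches relative accuracy $\delta\le\varepsilon$ in $O(\log(1/\delta))$ iterations and $O(\log^{3D+1}(1/\delta)\log\log(1/\delta))$ arithmetic operations, with constants independent of $\varepsilon$. This is proved for the nonlinear, fully discrete iteration, applied to symmetric band-edge waves of cubic Schrödinger equations with analytic potentials in $D\le3$ dimensions. The waves may lie in finite gaps. We also treat waves with prescribed power, for either sign of the slope of the power curve, and multi-component waves.

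## 1. Introduction

Solitary waves in photonic lattices and in Bose–Einstein condensates are commonly modeled by
$$\nabla^2u+V(x)u+\sigma u^3=\mu u,\qquad u(x)\to0\ \text{ as }|x|\to\infty,\tag{1.1}$$
where $x\in\mathbb R^D$, $D\le3$, $V$ is periodic and $\sigma=\pm1$. These waves are hardest to compute when the propagation constant $\mu$ is close to a spectral band. At a distance $\varepsilon^2$ from the band, the wave has width of order $1/\varepsilon$ but still oscillates on the scale of the lattice, and the linearized operator is ill conditioned. One would therefore like a method that: (i) uses only Fast Fourier Transforms (FFTs) and a few stored arrays; (ii) provably converges even if the linearized operator has infinitely many unstable directions; and (iii) does not become more expensive as $\varepsilon\to0$.

Lakoba [1] accelerated the Petviashvili-type methods of [2, 3] by a modified CGM. His analysis, carried out in the linear approximation, requires the linearized operator to have no more positive eigenvalues than the wave has components. When the power $P=\int u^2dx$ is prescribed, it also imposes a slope condition, which for one positive eigenvalue reads $dP/d\mu>0$. The iteration counts reported in [1] grow as $\mu$ approaches the band.

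Later methods apply more widely. Yang's Newton–CG method [5] finds non-fundamental waves in practice. Lu and Ying [6] combined Newton's method with a sparsifying preconditioner and observed small iteration counts for gap solitons, at the price of a sparse factorization on the whole grid. Chen, Liu, Xie and Yi developed accelerated Nehari manifold methods for ground states [7] and a linearly convergent method for saddles of finite Morse index [8]. A grid for any of these methods has at least of order $\varepsilon^{-D}$ points, and we know of no iteration bound for them that is uniform in $\varepsilon$.

In this paper we give a method with properties (i)–(iii). It uses a preconditioner built from the Bloch functions at the edge, and a set of Fourier modes whose size depends only on the required accuracy.

Several ingredients have predecessors. The existence of band-edge waves is known [9, 10]; we rederive it because we need uniform estimates in a particular norm. Our preconditioner is a two-level additive one [11], whose coarse part is modeled on the resolvent approximation of Birman and Suslina [12]. Theisen and Stamm [13] used the edge Bloch function in a coarse space for a linear eigenproblem at the bottom of the spectrum. Two-scale discretizations of size independent of the small scale were developed for linear coercive problems by Matache, Babuška and Schwab [14]; see [15] for a tensor approach. Our contribution is the uniform bound on the total cost for the nonlinear, indefinite problem, together with the lower bound for the standard preconditioner.

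The paper is organized as follows. Section 2 explains why the standard preconditioner cannot satisfy (iii). Section 3 presents the method and the main theorem for prescribed $\mu$. Sections 4 and 5 treat prescribed power and multi-component waves. Section 6 verifies the hypotheses in examples, and Section 7 summarizes the results. Technical proofs are in Appendices 1–3.

It remains to specify the waves that we seek. Let $H=-\nabla^2-V$. For $k$ in the Brillouin zone $\mathbb B=[-\frac12,\frac12)^D$, let $H(k)=-(\nabla+ik)^2-V$ act on $2\pi$-periodic functions. Inner products $(\cdot,\cdot)$ on the period cell use the normalized measure.

**(H1)** $V$ is real-analytic, even, nonconstant and $2\pi$-periodic in each coordinate.

**(H2)** $\lambda$ is an eigenvalue of $H(0)$, and for some $g>0$,
$$\operatorname{spec}\,\sigma(H(k)-\lambda)\subset(-\infty,-g]\cup[\,g|k|^2,\infty)\qquad\text{for all }k\in\mathbb B.\tag{1.2}$$

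Thus $\lambda$ is a band edge, with the gap below it if $\sigma=1$ and above it if $\sigma=-1$. We put
$$\mu=-\lambda+\sigma\varepsilon^2,\qquad 0<\varepsilon^2\le g/2 .$$
Let $p_1,\dots,p_m$ be a real orthonormal basis of $\ker(H(0)-\lambda)$, with $p_j(-x)=\nu_jp_j(x)$ and $\nu_j=\pm1$. Let $\Pi$ be the projector onto this kernel and $R$ the reduced resolvent of $H(0)$ at $\lambda$. Define
$$\mathcal A_{ij}(k)=\sigma\big[|k|^2\delta_{ij}-4(R\,k\cdot\nabla p_i,\,k\cdot\nabla p_j)\big],\qquad \mathcal N_i(Q)=\Big(\big(\textstyle\sum_jQ_jp_j\big)^3,\,p_i\Big).$$
In Appendix 1 we check that $\mathcal A(k)\ge g|k|^2$. In the slow variable $X=\varepsilon x$, with $\mathcal A=\mathcal A(-i\nabla_X)$, the envelope equation is
$$(1+\mathcal A)Q=\mathcal N(Q).\tag{1.3}$$
Fix a parity $\nu=\pm1$. We call a wave *symmetric* if $u(-x)=\nu u(x)$, and an envelope symmetric if $Q_j(-X)=\nu\nu_jQ_j(X)$.

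**(H3)** Equation (1.3) has a nonzero symmetric solution $Q\in H^1(\mathbb R^D;\mathbb R^m)$, and $L_0=1+\mathcal A-\mathcal N'(Q)$ has no nonzero symmetric function in its kernel.

By elliptic regularity and the exponential decay of the kernel of $(1+\mathcal A)^{-1}$, $Q$ is a Schwartz function. Hypothesis (H3) holds automatically when $m=1$ (Section 6). We work with symmetric functions because translations of the envelope are only exponentially weakly pinned by the lattice [16]. Below, $C$ and $a$ denote positive constants independent of $\varepsilon$, $\delta$ and the discretization.

## 2. Comparative review of methods with a constant-coefficient preconditioner

The substitution $u=\varepsilon v$ turns (1.1) into
$$F(v)\equiv Tv-v^3=0,\qquad T=1+\sigma\varepsilon^{-2}(H-\lambda).\tag{2.1}$$
Consider the methods of [1, 3, 4] at fixed $\mu$, and the inner iteration of [5], with the preconditioner $N=c-\nabla^2$. Up to a constant factor, their linearizations about a wave involve an operator
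$$\mathcal K=N^{-1/2}TN^{-1/2}+\mathcal C,$$
where $\mathcal C$ is compact. It contains the localized term $-3v^2$ and any finite-rank terms that remove unstable modes. After $n$ applications of $\mathcal K$, a linearized error $e$ becomes $q(\mathcal K)e$, where $q$ is a polynomial of degree at most $n$ with $q(0)=1$. The polynomial may depend on $e$.

**Proposition 1.** *Assume (H1), (H2), and let $\varepsilon$ be small. For every $c>0$, every compact $\mathcal C$ on the symmetric subspace of $L^2(\mathbb R^D)$, and every $n$, there is a symmetric $e\ne0$ such that*
$$\|q(\mathcal K)e\|\ge\tfrac12\exp(-C\varepsilon n)\,\|e\|$$
*for all $q$ with $\deg q\le n$ and $q(0)=1$. The constant $C$ and the threshold for $\varepsilon$ depend only on $V$ and $\lambda$.*

The proof is in Appendix 1. Thus, reducing the error by a factor $\delta$ takes at least $(C\varepsilon)^{-1}\log(1/(2\delta))$ steps in the worst case. The obstruction lies in the continuous spectrum, so neither tuning $c$ nor eliminating finitely many modes removes it.

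One could invert $T$ by a full Bloch decomposition, as is done for evolution problems in [17]. This requires a cell problem for every quasi-momentum on the grid. The method below requires only the cell problem at the edge.

## 3. Modified CGM for solitary waves with prescribed propagation constant

We first recall a form of the CGM that cannot break down on an indefinite problem. We then introduce the preconditioner, and finally the discrete method.

### 3.1 CGM for an indefinite linearized operator

Let $F$ be a smooth map with self-adjoint derivative, and let $B$ be a positive definite operator. Put
$$\|f\|_+^2=\langle B^{-1}f,f\rangle,\qquad \|f\|_-^2=\langle Bf,f\rangle .$$
Given $y_n$, set $L=F'(y_n)$, $h_0=0$, $r_0=-F(y_n)$, $g_0=LBr_0$, $d_0=Bg_0$, and iterate
$$\begin{aligned}
\alpha_j&=\langle g_j,Bg_j\rangle/\langle Ld_j,BLd_j\rangle,\\
h_{j+1}&=h_j+\alpha_jd_j,\qquad r_{j+1}=r_j-\alpha_jLd_j,\qquad g_{j+1}=LBr_{j+1},\\
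\beta_j&=\langle g_{j+1},Bg_{j+1}\rangle/\langle g_j,Bg_j\rangle,\qquad d_{j+1}=Bg_{j+1}+\beta_jd_j .
\end{aligned}\tag{3.1}$$
As soon as $\|r_j\|_-\le\eta\|r_0\|_-$, put $y_{n+1}=y_n+h_j$. We call this a Newton step.

Algorithm (3.1) is the preconditioned CGM for $LBLh=LBr_0$. As noted in [1], this squares the condition number. That will do no harm here, because the condition number will be bounded.

We need the following variant of the standard theory of inexact Newton methods [18]. Norms of $F'$ are taken from $\|\cdot\|_+$ to $\|\cdot\|_-$, and norms of its inverse in the opposite direction.

**Proposition 2.** *Let $|\cdot|\le\|\cdot\|_+$ be a second norm. Suppose that, whenever $|y-z|\le r_*$,*
$$\|F'(y)\|\le C_1,\quad\|F'(y)^{-1}\|\le C_2,\quad\|F(z)-F(y)-F'(y)(z-y)\|_-\le C_3|y-z|^2 .$$
*Suppose also that $4C_2C_3r_*\le1$, $\;4C_2\|F(z)\|_-\le r_*$, $\;|y_0-z|\le r_*$, and*
$$4\eta C_1C_2\max(r_*,\|y_0-z\|_+)\le r_* .$$
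*Then each Newton step takes at most $\lceil\frac12C_1C_2\log(2/\eta)\rceil$ iterations (3.1), and*
$$\|y_n-z\|_+\le2^{-n}\|y_0-z\|_++4C_2\|F(z)\|_- .\tag{3.2}$$

*Proof.* The spectrum of $BLBL$ lies in $[C_2^{-2},C_1^2]$. The classical CGM bound gives $\|r_j\|_-\le2\big(\frac{\kappa-1}{\kappa+1}\big)^j\|r_0\|_-$ with $\kappa=C_1C_2$, which yields the iteration count. Next,
$$L(y_{n+1}-z)=[F(z)-F(y_n)-L(z-y_n)]-F(z)-r_j,$$
and $\|r_j\|_-\le\eta(\|F(z)\|_-+C_1\|y_n-z\|_+)$. Hence
$$\|y_{n+1}-z\|_+\le C_2C_3|y_n-z|^2+\eta C_1C_2\|y_n-z\|_++2C_2\|F(z)\|_- .$$
By induction, the right-hand side is at most $r_*$, and also at most $\frac12\|y_n-z\|_++2C_2\|F(z)\|_-$. ∎

Taking $z$ to be an exact solution gives local convergence to any wave with invertible linearization. The difficulty is to keep the constants bounded as $\varepsilon\to0$.

### 3.2 A preconditioner built from the edge Bloch functions

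Let $\Omega$ be either $\mathbb R^D$ or the torus $\mathbb R^D/(2\pi M\mathbb Z)^D$, where $M$ is odd and $\ell\equiv\varepsilon M\ge1$. On $\Omega$ we use the measure $\varepsilon^Ddx$ for $\langle\cdot,\cdot\rangle$ and for the Lebesgue norms $\|\cdot\|_q$. Envelopes are functions on $\varepsilon\Omega$, with the measure $dX$.

We write $f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi$, with a sum on the torus, and decompose $\xi=G+k$ with $G\in\mathbb Z^D$ and $k\in\mathbb B$. On the *fibre* $f_k(x)=\sum_G\hat f(G+k)e^{iG\cdot x}$, the operator $H$ acts as $H(k)$.

Let $\chi$ retain the frequencies of an envelope that lie in $\mathbb B/\varepsilon$, and define
$$(JA)(x)=\sum_jp_j(x)\,(\chi A_j)(\varepsilon x).$$
Then $J^*J=\chi$, and $JJ^*$ acts on each fibre as $\Pi$. Our preconditioner is
$$B=\varepsilon^2(1-\nabla^2)^{-1}+J(1-\nabla_X^2)^{-1}J^* .\tag{3.3}$$
On each fibre it is a diagonal matrix plus a matrix of rank $m$. Its additive form gives
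$$\|f\|_+^2=\min_{f=JA+w}\Big\{\|A\|_{H^1}^2+\varepsilon^{-2}\big(\|w\|_2^2+\|\nabla w\|_2^2\big)\Big\}.\tag{3.4}$$
Applying the Sobolev inequality in the variable $X$ to $A$ and $w$, and then duality, we obtain
$$\|f\|_q\le C\|f\|_+\quad(2\le q\le6),\qquad\|f\|_-\le C\|f\|_q\quad(\tfrac65\le q\le2).\tag{3.5}$$

**Proposition 3.** *Under (H1) and (H2), for all $\varepsilon^2\le g/2$,*
$$C^{-1}\|f\|_+\le\|Tf\|_-\le C\|f\|_+ .\tag{3.6}$$
*Moreover, with $R_0=(1+\mathcal A)^{-1}$,*
$$\|T^{-1}-JR_0J^*\|_{L^2\to L^2}\le C\varepsilon .\tag{3.7}$$

Estimate (3.7) is of the type found in [12]. Both estimates are proved in Appendix 1.

### 3.3 A modified CGM

Given a tolerance $\delta\le\varepsilon$, let $K=\lceil C_0\log(1/\delta)\rceil$, and let $M$ be the smallest odd integer not less than $K/\varepsilon$. Thus $K\le\ell\le K+2\varepsilon$. On the torus we keep only the frequencies
$$\Lambda=\{G+n/M:\ |G|_\infty\le K,\ |n|_\infty\le K'\},\qquad K'=\min\{\lfloor K\ell\rfloor,\tfrac12(M-1)\},\tag{3.8}$$
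where $G,n\in\mathbb Z^D$. There are $O(K^{3D})$ of them, however small $\varepsilon$ is.

Let $S$ be the orthogonal projector onto these modes, and let $Y$ be the space of real symmetric functions in its range. The method is (3.1), applied on $Y$ to the map $SF$ with the preconditioner $SBS$.

To start it, we take a fixed symmetric Schwartz approximation $\tilde Q$ of $Q$, such as a finite sum of Hermite functions. With "per" denoting periodization, we put $y_0=SJ\tilde Q^{\rm per}$, that is,
$$\hat y_0(G+n/M)=\ell^{-D}\sum_j\hat p_j(G)\,\hat{\tilde Q}_j(n/\ell).\tag{3.9}$$
We count exact arithmetic operations. The number $\lambda$, the Fourier coefficients of $V$ and $p_j$, and the Fourier transform of $\tilde Q$ are regarded as given; none of them depends on $\varepsilon$.

**Theorem 1.** *Assume (H1)–(H3). There are $r,\eta_0>0$ such that, for every $\eta\in(0,\eta_0]$ and every $\tilde Q$ with $\|\tilde Q-Q\|_{H^1}\le r$, one can choose $\varepsilon_0,C_0,C$ for which the following holds whenever $0<\delta\le\varepsilon\le\varepsilon_0$.*

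*(a) Equation (1.1) has a symmetric solitary wave $u_\varepsilon$, which differs from $\varepsilon\sum_jp_j(x)Q_j(\varepsilon x)$ by at most $C\varepsilon$ in relative $L^2$ norm.*

*(b) After $n=\lceil2\log_2(1/\delta)\rceil$ Newton steps, the iterate, extended by zero outside $(-\pi M,\pi M)^D$, satisfies*
$$\|\varepsilon y_n-u_\varepsilon\|_{L^2(\mathbb R^D)}\le\delta\,\|u_\varepsilon\|_{L^2(\mathbb R^D)} .$$

*(c) In total this takes at most $C\log(1/\delta)$ CGM iterations, $C\log^{3D}(1/\delta)$ stored numbers, and $C\log^{3D+1}(1/\delta)\log\log(1/\delta)$ operations.*

The range $\delta>\varepsilon$ is omitted because, by (a), the envelope formula is already accurate to $O(\delta)$ there.

*Proof.* Part (a) is proved in Appendix 2. Put
$$v=u_\varepsilon/\varepsilon,\qquad z=Sv^{\rm per},\qquad v^0=\sum_jp_j(x)Q_j^{\rm per}(\varepsilon x).$$
Let $|f|$ be a small fixed multiple of $\|f\|_2+\|f\|_4$. Choose $C_0$ so that $e^{-aK}\le\delta^4$ for each of the finitely many decay rates $a$ in the appendices. There we prove the following statements, in which $o(1)\to0$ as $\varepsilon\to0$, uniformly in $\delta\le\varepsilon$.

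(i) On $Y$, the norms generated by $SBS$ are uniformly equivalent to $\|\cdot\|_\pm$. There is $r_1>0$ such that $SF'(y)$ and its inverse on $Y$ are bounded by $C$ whenever $|y-v^0|\le r_1$.

(ii) $\|y_0\|_+\le C$ and $|y_0-v^0|\le Cr+o(1)$.

(iii) $\|z\|_+\le C$, $\;|z-v^0|=o(1)$ and $\|SF(z)\|_-\le C\delta^3$. The extension of $z$ by zero is within $C\delta^3$ of $v$ in $\|\cdot\|_2$.

The Taylor remainder in Proposition 2 is $-S[(z+2y)(z-y)^2]$. By (3.5) and Hölder's inequality, its norm is at most $C|y-z|^2$. The hypotheses of that proposition are therefore met if we choose $r_*$, then $r$ and $\eta_0$, and finally $\varepsilon_0$ small enough. By (3.2) and (iii), the error after $n$ steps is $O(\delta^2)$. Since $\|v\|_2\to\|Q\|_{L^2}>0$, this proves (b) and the iteration count.

To count operations, regard an element of $Y$ as a trigonometric polynomial in the $2D$ variables $(x,\,x/M)$, of degrees $K$ and $K'$. The cubic terms are computed exactly by zero-padded FFTs in these variables. So is the product with $V$, for which only the coefficients with $|G|_\infty\le2K$ matter. We then add the coefficients of pairs $(G,n)$ that represent the same frequency, and discard the frequencies outside $\Lambda$. This takes $O(K^{3D}\log K)$ operations. Applying $SBS$ takes $O(K^{3D})$. ∎

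Note that $y_0$ need not be close to the solution in $\|\cdot\|_+$, because it lacks the first homogenization corrector. This is why Proposition 2 uses two norms.

## 4. Modified CGM for solitary waves with prescribed power

Let $P$ be the power of one of the waves $u_{\varepsilon'}$, where $\varepsilon'$ is small but unknown. For $D\ne2$, define $\varepsilon$ by $P=\varepsilon^{2-D}\|Q\|_{L^2}^2$, and write $\mu=-\lambda+\sigma\varepsilon^2(1+\tau)$. As in [6], we border the equation by the constraint. We apply (3.1) to
$$\mathcal F(y,\tau)=\Big(S(Ty+\tau y-y^3),\ \tfrac12\big(\|y\|_2^2-\|Q\|_{L^2}^2\big)\Big),$$
with the preconditioner $\operatorname{diag}(SBS,1)$ and the starting point $(y_0,0)$.

**Theorem 2.** *Assume (H1)–(H3) and $D=1$ or $3$. After adjusting the constants, parts (b) and (c) of Theorem 1 hold for this iteration and the wave $u_{\varepsilon'}$. The error in $\mu$ is at most $\delta\varepsilon^2$.*

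*Proof.* By Theorem 1(a), $\varepsilon'/\varepsilon=1+O(\varepsilon)$. Hence $v=u_{\varepsilon'}/\varepsilon$ satisfies $Tv+\tau v=v^3$ with $\tau=O(\varepsilon)$, and $\|v\|_2=\|Q\|_{L^2}$. It obeys the decay estimates of Appendix 3, so statement (iii) holds for $(Sv^{\rm per},\tau)$, including the constraint. Statement (ii) is unchanged. It remains to prove (i).

Let $W_0=3(v^0)^2$ and $L=T-W_0$. The inverse of $L$ is uniformly bounded by (A2.5). The bordered operator $\begin{pmatrix}L&v^0\\ \langle v^0,\cdot\rangle&0\end{pmatrix}$ thus has a uniformly bounded inverse if $\langle L^{-1}v^0,v^0\rangle$ stays away from zero.

The scaling invariance of (1.3) shows that $Z=-\frac12(Q+X\cdot\nabla Q)$ solves $L_0Z=Q$. Put
$$z^0=\sum_jp_j(x)Z_j^{\rm per}(\varepsilon x),\qquad z^1=T^{-1}(W_0z^0+v^0).$$
By (A2.3), $\|z^1-z^0\|_2=o(1)$. Therefore $Lz^1=v^0+o(1)$ in $L^2$, and
$$\langle L^{-1}v^0,v^0\rangle\to\int Z\cdot Q\,dX=\tfrac14(D-2)\|Q\|_{L^2}^2\neq0 .\tag{4.1}$$
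Now replace $L$ by the operator $L'$ of (A2.7), and replace the border $v^0$ by $Sv^0$. This changes the bordered operator by $o(1)$ and makes it commute with $\operatorname{diag}(S,1)$. Its restriction to $Y\times\mathbb R$ differs from $\mathcal F'(y,\tau)$ by at most $C(|y-v^0|+|\tau|)$. This proves (i), and Proposition 2 applies. ∎

By the local uniqueness proved in Appendix 2 and the implicit function theorem, $u_\varepsilon$ is differentiable in $\varepsilon$. Differentiating (1.1) gives
$$\varepsilon\,\frac{dP}{d\varepsilon}=-4\int u_\varepsilon\,F'(u_\varepsilon/\varepsilon)^{-1}u_\varepsilon\,dx .\tag{4.2}$$
For $D=3$ and $\sigma=1$, Eqs. (4.1) and (4.2) imply $dP/d\mu<0$. Theorem 2 thus includes fundamental waves that violate the slope condition of [1].

For $D=2$ the limit (4.1) vanishes, and $P$ determines $\mu$ poorly. One can still match the power. By (4.2) and (A2.5), $|d\log P/d\log\varepsilon|\le C$. Suppose that $P$ lies between the powers of $u_{\varepsilon_1}$ and $u_{\varepsilon_2}$, where $\delta\le\varepsilon_1<\varepsilon_2\le\varepsilon_0$. Then bisection in $\log\varepsilon$ finds a wave whose power is within $\delta P$ of $P$, using $O(\log(1/\delta))$ applications of Theorem 1 with tolerance $\delta/16$.

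## 5. Modified CGM for multi-component solitary waves

Consider the system
$$\nabla^2u^{(i)}+Vu^{(i)}+\sigma\,\partial_i\Phi(\mathbf u)=\mu^{(i)}u^{(i)},\qquad\mu^{(i)}=-\lambda+\sigma\omega_i\varepsilon^2,\tag{5.1}$$
where $\Phi$ is a real quartic form and the $\omega_i>0$ are fixed. With $\omega=\operatorname{diag}(\omega_i)$, the envelope equation is $(\omega+\mathcal A)Q=\mathcal N(Q)$. Here $\mathcal N$ is formed from $\nabla\Phi$ in place of the cube. We assume (H3) for this equation, with the same parity $\nu$ for all components, and use (3.3) and (3.8) for each component.

Theorem 1 then holds for (5.1). Indeed, $T$ is now block diagonal. Its $i$th block is $\omega_i$ times the scalar operator with $\varepsilon$ replaced by $\varepsilon\sqrt{\omega_i}$, and this replacement changes the norms $\|\cdot\|_\pm$ only by bounded factors. Hence Proposition 3 holds with $R_0=(\omega+\mathcal A)^{-1}$.

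The remaining proofs use only that the nonlinearity is a homogeneous cubic polynomial with a symmetric Jacobian. In them one replaces $3v^2$ by the matrix $\Phi''(\mathbf v)$ and sums all norms over the components.

## 6. Examples

**The semi-infinite gap.** Let $\lambda$ be the bottom of the spectrum and $\sigma=1$. Then $m=1$ and $p_1>0$, and (1.2) holds with $g=(\min p_1/\max p_1)^2$ by the comparison theorem of Kirsch and Simon [19].

Whenever $m=1$, a linear change of variables and a rescaling of the amplitude reduce (1.3) to $Q-\nabla^2Q=Q^3$. At its positive radial solution, the linearized operator has exactly one negative eigenvalue, and its kernel is spanned by the odd functions $\partial_jQ$ [20]. Thus (H3) holds with $\nu=\nu_1$. Theorem 1 therefore applies at the lowest edge of *every* potential satisfying (H1), with the wave centered at any center of symmetry.

**Finite gaps.** In one dimension, every edge of an open gap is simple, has nonzero curvature, and is attained at $k=0$ or $k=\frac12$ [21]. After doubling the period and rescaling, (H2) holds with $m=1$. So Theorem 1 applies at every edge.

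Next, let $V$ be a sum of one-dimensional potentials, such as the potential $V_0(\cos^2x_1+\cos^2x_2)$ of [1]. A gap edge is then a sum of one-dimensional gap edges, all of the same type, in finitely many ways. Hence (H2) again holds after doubling the period. If $m=1$, as at the top of the first band when a gap lies above it, (H3) is automatic. If $m>1$, it must be checked for the chosen envelope.

In a finite gap the linearized operator has continuous spectrum on both sides of zero. Such waves are outside the scope of [1], and their Morse index is infinite.

**A two-component system.** The system tested in [1] has
$$\Phi=\tfrac14(u^{(1)})^4+\tfrac14(u^{(1)}u^{(2)})^2+(u^{(2)})^4 .$$
Take $m=1$ and $\omega_1=\omega_2=1$. The vector $b=(\sqrt{14/15},\sqrt{2/15})$ satisfies $\nabla\Phi(b)=b$, so $b$ times the scalar envelope $Q$ is a solution.

The eigenvalues of $\Phi''(b)$ are $3$ and $29/15$. In the rescaled variables, the linearization splits into $1-\nabla^2-3Q^2$ and $1-\nabla^2-\frac{29}{15}Q^2$. By the facts quoted above, the two lowest eigenvalues of $(1-\nabla^2)f=\kappa Q^2f$ are $\kappa=1$ and $\kappa=3$. Hence the second operator is invertible, and (H3) holds.

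## 7. Conclusions

With the preconditioner $c-\nabla^2$, a band-edge wave requires in the worst case at least of order $\varepsilon^{-1}\log(1/\delta)$ iterations, on a grid with at least of order $\varepsilon^{-D}$ points. The method of this paper requires $O(\log(1/\delta))$ iterations on $O(\log^{3D}(1/\delta))$ unknowns. For instance, when $\delta$ is a fixed power of $\varepsilon$, the cost drops from a power of $1/\varepsilon$ to a power of $\log(1/\varepsilon)$. The proof covers the nonlinear iteration and the discretization, and it needs neither a count of positive eigenvalues nor a sign for $dP/d\mu$.

The uniform bounds are restricted to symmetric waves near edges satisfying (H2), with cubic nonlinearity and analytic potential. We have not evaluated the constants or performed numerical experiments, so we make no claim about running times at the parameter values of [1]. When $\varepsilon K\ge\frac12$, the set (3.8) is an ordinary full Fourier grid, and the gain is in the number of iterations only.

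## Appendix 1: Proofs of Propositions 3 and 1

**Proof of Proposition 3.** Put $t(k)=\sigma(H(k)-\lambda)+\varepsilon^2$ and $\rho^2=\varepsilon^2+|k|^2$. The fibres of $T$ are $\varepsilon^{-2}t(k)$. Those of $B$ are
$$\varepsilon^2\big[(1-(\nabla+ik)^2)^{-1}+\rho^{-2}\Pi\big].$$
Since $\rho$ is bounded and the $p_j$ are smooth, $\varepsilon\|\cdot\|_+$ is uniformly equivalent on each fibre to the norm given by
$$|f|_k^2=\rho^2\|\Pi f\|^2+\|\Pi^\perp f\|_{H^1}^2,\qquad\Pi^\perp=1-\Pi .$$
By (1.2) and elliptic regularity,
$$\|t(k)^{-1}\|_{L^2\to H^2}\le C\rho^{-2}.\tag{A1.1}$$

We have $H(k)=H(0)-2ik\cdot\nabla+|k|^2$. For fixed $k$, the $m$ eigenvalues of $H(sk)$ near $\lambda$ are analytic in the real parameter $s$ [22]. Their derivatives at $s=0$ are the eigenvalues of $-2i\Pi\,k\cdot\nabla\,\Pi$. No eigenvalue enters the gap for either sign of $s$, so
$$\Pi\nabla\Pi=0 .\tag{A1.2}$$
The coefficients of $s^2$ are then the eigenvalues of $\sigma\mathcal A(k)$, and (1.2) gives $\mathcal A(k)\ge g|k|^2$.

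Write $t(k)$ in blocks with respect to $\Pi$ and $\Pi^\perp$. By (A1.2), the upper left block is $\varepsilon^2+\sigma|k|^2$. The off-diagonal blocks are those of $-2i\sigma k\cdot\nabla$ and are $O(\rho)$. The lower right block is $\sigma(H(0)-\lambda)+O(\rho)$ as a map from $H^1$ to $H^{-1}$. This gives the upper bound in (3.6).

For $\rho$ below a fixed small $\rho_0$, the lower right block has the inverse $\sigma R+O(\rho)$. The Schur complement is then $\varepsilon^2+\mathcal A(k)+O(\rho^3)$, and so
$$t(k)^{-1}=\begin{pmatrix}(\varepsilon^2+\mathcal A(k))^{-1}+O(\rho^{-1})&O(\rho^{-1})\\O(\rho^{-1})&O(1)\end{pmatrix},$$
with the $\Pi^\perp$ components measured from $H^{-1}$ to $H^1$. This gives the lower bound in (3.6). Since $\varepsilon^2/\rho\le\varepsilon$, it also gives (3.7).

For $\rho\ge\rho_0$, the norm $|\cdot|_k$ is equivalent to the $H^1$ norm. Both claims then follow from (A1.1) by duality and interpolation. ∎

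**Proof of Proposition 1.** Let $N(k)=c-(\nabla+ik)^2$. The top of the spectrum of $N(k)^{1/2}t(k)^{-1}N(k)^{1/2}$ is
$$\Theta(k)=\sup_f\frac{(t(k)^{-1}f,f)}{(N(k)^{-1}f,f)},$$
and it is continuous in $k$. At a corner of $\mathbb B$, the operator $t(k)^{-1}$ is bounded from $H^{-1}$ to $H^1$, so $\Theta\le C(1+c)$ there.

At $k=0$, take for $f$ the function $p_1$ minus its mean. It is nonzero because $V$ is nonconstant, and $(f,p_1)=\|f\|^2$. Then
$$(t(0)^{-1}f,f)\ge\varepsilon^{-2}\|f\|^4-C,\qquad (N(0)^{-1}f,f)\le\|f\|^2/(1+c).$$
Hence $\Theta(0)\ge(1+c)/(C\varepsilon^2)$. By continuity, the spectrum of $N^{-1/2}TN^{-1/2}$ contains an interval $[\alpha,\beta]$ with $\alpha>0$ and $\beta/\alpha=1/(C\varepsilon^2)$.

We now use the classical Chebyshev construction (cf. [23]). Let $\theta_0,\dots,\theta_n$ be the extremal points of the Chebyshev polynomial of degree $n$ on $[\alpha,\beta]$, and let $l_j$ be the Lagrange basis for them. The sum $\Gamma=\sum_j|l_j(0)|$ is the modulus of that polynomial at zero, so $\Gamma\le\exp(C\varepsilon n)$. Put $w_j=|l_j(0)|/\Gamma$. If $q(0)=1$, then $1=\sum_jl_j(0)q(\theta_j)$, and the Cauchy–Schwarz inequality gives
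$$\sum_jw_jq(\theta_j)^2\ge\Gamma^{-2}.$$

For each $\theta_j$, take a sequence of real approximate eigenfunctions of $N^{-1/2}TN^{-1/2}$. Translate them to infinity by lattice vectors, symmetrize, and normalize. The resulting functions $f_j$ tend weakly to zero and are asymptotically orthonormal. Since $\mathcal C$ is compact, $(\mathcal K-\theta_j)f_j\to0$.

For $e=\sum_jw_j^{1/2}f_j$, the quadratic form $q\mapsto\|q(\mathcal K)e\|^2$ on polynomials of degree at most $n$ converges to $\sum_jw_jq(\theta_j)^2$. The limit form is positive definite on this finite-dimensional space, and $\|e\|\to1$. A sufficiently late member of the sequence has the required property. ∎

## Appendix 2: Existence and stability

Here $\varepsilon$ is small, and $\Omega$ is $\mathbb R^D$ or a torus with $\ell$ large. On $\mathbb R^D$ no periodization is performed. All the operators below preserve the symmetric subspaces. We put $W_0=3(v^0)^2$, which is uniformly bounded.

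**Averaging.** If $b$ is smooth and periodic with mean $\bar b$, then $b-\bar b$ is the divergence of a bounded periodic field. Integration by parts gives the first of the two estimates
$$\Big|\int f(X)\big(b(X/\varepsilon)-\bar b\big)dX\Big|\le C\varepsilon\|\nabla f\|_{L^1},\qquad\|(1-\chi)A\|_{L^2}\le2\varepsilon\|A\|_{H^1}.\tag{A2.1}$$
The second follows from the definition of $\chi$. A product of two $H^1$ functions lies in $W^{1,1}$, so (A2.1) yields
$$\|J^*W_0J-\mathcal N'(Q^{\rm per})\|_{H^1\to H^{-1}}\le C\varepsilon .\tag{A2.2}$$
Similarly, let $h(X,x)$ be a finite sum of products of $H^1$ functions of $X$ and smooth periodic functions of $x$. Put $\bar h_j(X)=(h(X,\cdot),p_j)$. Then $J^*[h(\varepsilon x,x)]=\bar h+O(\varepsilon)$ in $H^{-1}$, and (3.7) gives
$$T^{-1}[h(\varepsilon x,x)]=\sum_jp_j(x)(R_0\bar h)_j(\varepsilon x)+O(\varepsilon)\quad\text{in }L^2 .\tag{A2.3}$$

**The envelope operator.** Let $L_0^\ell=1+\mathcal A-\mathcal N'(Q^{\rm per})$. We claim that for symmetric $A$,
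$$\|A\|_{H^1}\le C\|L_0^\ell A\|_{H^{-1}} .\tag{A2.4}$$
On $\mathbb R^D$ this follows from (H3) and the Fredholm alternative.

On the torus, let $\theta$ be a smooth even cutoff, equal to $1$ for $|X|_\infty\le\ell$ and to $0$ for $|X|_\infty\ge2\ell$, whose $j$th derivatives are $O(\ell^{-j})$. The estimate on $\mathbb R^D$, applied to $\theta A$, gives
$$\|\theta A\|_{H^1}\le C\|L_0^\ell A\|_{H^{-1}}+o(1)\|A\|_{H^1}.$$
Since $1+\mathcal A$ is coercive and $Q^{\rm per}=o(1)$ where $\theta\ne1$, we also have
$$\|A\|_{H^1}\le C\|L_0^\ell A\|_{H^{-1}}+C\|\theta A\|_{L^2}+o(1)\|A\|_{L^2}.$$
These two inequalities prove (A2.4).

**The linearized operator.** There is $r_0>0$ such that, for symmetric $f$ and real even $W$ with $\|W-W_0\|_2\le r_0$,
$$\|f\|_+\le C\|(T-W)f\|_- .\tag{A2.5}$$
By (3.5), multiplication by $W-W_0$ has norm at most $C\|W-W_0\|_2$ from $\|\cdot\|_+$ to $\|\cdot\|_-$. So it suffices to take $W=W_0$.

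Let $(T-W_0)f=h$. By Proposition 3, $f=JA+e$, where
$$A=R_0J^*W_0f,\qquad\|e\|_2\le C\|h\|_-+C\varepsilon\|f\|_2 .$$
Thus $\|A\|_{H^1}\le C\|f\|_2$ and $(1+\mathcal A)A=J^*W_0JA+J^*W_0e$. By (A2.2) and (A2.4),
$$\|A\|_{H^1}\le C\|h\|_-+C\varepsilon\|f\|_2 .$$
For small $\varepsilon$ this gives $\|f\|_2\le C\|h\|_-$. Then $\|f\|_+\le C\|h+W_0f\|_-\le C\|h\|_-$, which is (A2.5). Since $T-W$ is self-adjoint, it is invertible on symmetric functions.

**Proof of Theorem 1(a).** On $\mathbb R^D$, put $v^1=T^{-1}(v^0)^3$. Then $\|v^1\|_+\le C$. By (A2.3) and (1.3), $\|v^1-v^0\|_2\le C\varepsilon$. Both functions are bounded in $L^6$, so $\|v^1-v^0\|_4\le C\varepsilon^{1/4}$ and
$$\|F(v^1)\|_-\le C\|(v^0)^3-(v^1)^3\|_{6/5}\le C\varepsilon .$$
For $v=v^1+f$, Eq. (2.1) reads
$$(T-3(v^1)^2)f=-F(v^1)+3v^1f^2+f^3 .$$
By (A2.5) and (3.5), this defines a contraction on a ball $\|f\|_+\le C\varepsilon$. We obtain a symmetric solution with
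$$\|v\|_+\le C,\qquad\|v-v^0\|_2\le C\varepsilon,\qquad\|v-v^0\|_4\le C\varepsilon^{1/4}.\tag{A2.6}$$
It is the only symmetric solution near $v^0$ in $L^4$. To see this, apply (A2.5) to the difference of two solutions $v,v'$ with $W=v^2+vv'+v'^2$.

**Proof of statement (i).** Write $S=S_KS'$, where $S_K$ truncates in $G$ and $S'$ truncates in $k$. The factor $S'$ commutes with $T$ and $B$. The functions $p_j$ and $Vp_j$ are analytic, so their Fourier tails beyond $K$ are $O(e^{-aK})=O(\varepsilon^4)$ in $H^1$. Using a minimizing decomposition in (3.4), we find
$$\|Sf\|_+\le C\|f\|_+,\qquad\|(1-S)f\|_2\le C(\varepsilon+K^{-1})\|f\|_+ .$$
By duality, $S$ is also bounded in $\|\cdot\|_-$. On $Y$, the norm generated by $SBS$ is $\|\cdot\|_-$, and the one generated by its inverse is $\sup_{h\in Y}\langle\cdot,h\rangle/\|h\|_-$. The latter is equivalent to $\|\cdot\|_+$ because $S$ is bounded.

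Let $T'$ be $T$ with $V$ replaced by $S_KVS_K$, and put
$$L'=T'-SW_0S .\tag{A2.7}$$
The self-adjoint operator $\Delta=V-S_KVS_K$ satisfies
$$\|\Delta JA\|_2\le Ce^{-aK}\|A\|_{L^2},\qquad|\langle\Delta w,w'\rangle|\le CK^{-1}\|w\|_{H^1}\|w'\|_{H^1},$$
where the last two norms are taken in the variable $x$. By (3.4), the norm of $T-T'$ is at most $C(K^{-1}+\varepsilon^{-2}e^{-aK})=o(1)$. The norm of $W_0-SW_0S$ is at most $C(\varepsilon+K^{-1})=o(1)$.

Therefore $L'$ also satisfies (A2.5). It commutes with $S$, and on $Y$ it coincides with $S(T-W_0)$. Finally, $SF'(y)$ differs from the latter by at most $C|y-v^0|$ when $|y-v^0|\le1$. This proves (i).

**Proof of statement (ii).** We have $\|y_0\|_+\le C\|\tilde Q^{\rm per}\|_{H^1}\le C$, and
$$y_0-v^0=J(\tilde Q-Q)^{\rm per}+(S-1)J\tilde Q^{\rm per}+(JQ^{\rm per}-v^0).$$
The first term is at most $Cr+o(1)$ in $\|\cdot\|_+$. The other two are $o(1)$ in $L^2$ and bounded in $L^6$, and hence are $o(1)$ in $L^4$.

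## Appendix 3: Localization of the wave in space and in frequency

We prove two decay estimates for the solution $v$ on $\mathbb R^D$ and then deduce statement (iii). The rate $a$ may decrease from line to line.

**Decay in space.** For $n\in\mathbb Z^D$, let $b_n$ be the norm $\|\cdot\|_4$ of the restriction of $v$ to the cube $\varepsilon x\in n+[0,1)^D$. We claim that
$$b_n\le Ce^{-a|n|}.\tag{A3.1}$$

We use the Combes–Thomas argument [24]. Conjugation by $e^{\varepsilon\zeta\cdot x}$ replaces $t(k)$ by
$$t(k)+\sigma\big[2i\varepsilon\zeta\cdot(k-i\nabla)-\varepsilon^2\zeta\cdot\zeta\big].$$
By (A1.2), for complex $|\zeta|\le1$ the added form is bounded by $C|\zeta|\,|f|_k|f'|_k$. Hence, by (3.6), the conjugated operator has a uniformly bounded inverse for $|\zeta|\le a_0$.

That inverse equals the conjugate of $T^{-1}$. This is clear for imaginary $\zeta$, and it follows in general by analyticity after testing against compactly supported functions. By (3.5), it is bounded from $L^{4/3}$ to $L^4$. Choosing $\zeta$ along $n-n'$ and using $v=T^{-1}v^3$, we get
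$$b_n\le C\sum_{n'}e^{-a_0|n-n'|}\,b_{n'}^3 .$$
Let $E_j=\sup_nb_n\exp(\frac12a_0\min(|n|,j))$, which is finite. For any $n_0$,
$$E_j\le C\Big(\sup_{|n|>n_0}b_n^2\Big)E_j+Ce^{a_0n_0/2}.$$
By (A2.6), the coefficient of $E_j$ is below $\frac12$ for a fixed large $n_0$ and all small $\varepsilon$. Letting $j\to\infty$ proves (A3.1).

**Decay in frequency.** Put
$$\varphi(\xi)=|\xi|+\varepsilon^{-1}\operatorname{dist}(\xi,\mathbb Z^D).$$
We claim that
$$|\hat v(\xi)|\le C\varepsilon^{-D}e^{-a\varphi(\xi)}.\tag{A3.2}$$
The function $\varphi$ is subadditive, and so is $\varphi_j=\min(\varphi,j)$. Consequently, the norm
$$I(a)=\int e^{a\varphi_j(\xi)}|\hat v(\xi)|\,d\xi$$
of $v$ bounds the corresponding norm of $v^3$ by $I(a)^3$.

For $D\le3$, the $\ell^1$ norm of the Fourier coefficients of a fibre is bounded by its $H^2$ norm. From $v_k=\varepsilon^2t(k)^{-1}(v^3)_k$, (A1.1) and the Cauchy–Schwarz inequality,
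$$I(0)\le C\Big(\int_{\mathbb B}\varepsilon^4\rho^{-4}dk\Big)^{1/2}\varepsilon^{-D/2}\|v\|_6^3\le I_0,$$
where $I_0$ does not depend on $\varepsilon$.

Fix $R_1,R_2\ge1$, and let $a$ be small enough that $\sum_G|\hat V(G)|e^{a|G|}\le C$. Split the integral $I(a)$ into three regions.

1. The region $|\xi|\le R_1$, $|k|\le\varepsilon R_2$ contributes at most $e^{a(R_1+R_2)}I_0$.

2. For $|\xi|>R_1$, use the equation in the form $-\nabla^2v=(V+\lambda-\sigma\varepsilon^2)v+\sigma\varepsilon^2v^3$. Since $\varphi(G)=|G|$ on $\mathbb Z^D$, this region contributes at most $CR_1^{-2}(I+I^3)$.

3. For $|\xi|\le R_1$ and $|k|>\varepsilon R_2$, Eq. (A1.1) gives $|\hat v(G+k)|\le CR_2^{-2}\sum_{G'}|\widehat{v^3}(G'+k)|$. Here $\varphi_j(G+k)\le R_1+\varphi_j(G'+k)$ for every $G'$, and at most $CR_1^D$ values of $G$ occur. This region contributes at most $CR_1^De^{aR_1}R_2^{-2}I^3$.

Choose $R_1$, and then $R_2$, so that the second and third contributions are each at most $I_0/3$ whenever $I\le3I_0$ and $e^{aR_1}\le2$. Then restrict $a$ so that $e^{a(R_1+R_2)}\le2$. In this range, $I(a)\le3I_0$ implies $I(a)\le\frac83I_0$. The weight is bounded, so $I$ is continuous in $a$, and hence $I(a)\le3I_0$ throughout the range. Letting $j\to\infty$ gives
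$$\int e^{a\varphi}|\hat v|\,d\xi\le C .$$

By (A3.1), $|\hat v|\le C\varepsilon^{-D}$ and $|\nabla\hat v|\le C\varepsilon^{-D-1}$. Suppose that $|\hat v(\xi_0)|=h\varepsilon^{-D}$. On a ball of radius $\varepsilon h/C$ about $\xi_0$, we have $|\hat v|\ge\frac12h\varepsilon^{-D}$ and $\varphi\ge\varphi(\xi_0)-C$. Hence $h^{D+1}e^{a\varphi(\xi_0)}\le C$, which proves (A3.2).

**Proof of statement (iii).** By Poisson summation, $v^{\rm per}$ has the Fourier coefficients $M^{-D}\hat v(\xi)$, where $\xi\in M^{-1}\mathbb Z^D$. Outside $\Lambda$ we have $\varphi\ge K$. Taking $A=0$ in (3.4) and using (A3.2), we obtain
$$\|(1-S)v^{\rm per}\|_+^2\le C\varepsilon^{-2}\ell^{-D}\sum_{\xi\notin\Lambda}(1+|\xi|^2)e^{-2a\varphi(\xi)}\le C\varepsilon^{-2}e^{-aK}.$$
The last step uses $\sum_ne^{-a|n|/\ell}\le C\ell^D$. By the choice of $C_0$, this gives $\|z-v^{\rm per}\|_+\le C\delta^3$.

By (A3.1), the part of $v$ outside $(-\pi M,\pi M)^D$ and the periodization of that part are $O(e^{-a\ell})=O(\delta^4)$ in $L^2$ and $L^4$. Together with (A2.6), this gives $|z-v^0|=o(1)$ and the stated $L^2$ error of $z$.

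Since $T$ commutes with periodization, $v^{\rm per}=T^{-1}(v^3)^{\rm per}$. Also $\|(v^3)^{\rm per}\|_{4/3}\le\sum_nb_n^3\le C$, so $\|v^{\rm per}\|_+$ and $\|z\|_+$ are bounded. Finally,
$$F(v^{\rm per})=(v^3)^{\rm per}-(v^{\rm per})^3$$
is $O(\delta^4)$ in $L^{4/3}$, by (A3.1) and Hölder's inequality. The map $F$ is uniformly Lipschitz on bounded sets by (3.5) and (3.6). Therefore $\|SF(z)\|_-\le C\delta^3$. ∎

## References

[1] T.I. Lakoba, Conjugate gradient method for finding fundamental solitary waves, Physica D 238 (2009); arXiv:0903.3266.

[2] V.I. Petviashvili, Equation of an extraordinary soliton, Sov. J. Plasma Phys. 2 (1976).

[3] T.I. Lakoba, J. Yang, A generalized Petviashvili iteration method for scalar and vector Hamiltonian equations with arbitrary form of nonlinearity; and A mode elimination technique to improve convergence of iteration methods for finding solitary waves, both in J. Comput. Phys. 226 (2007).

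[4] J. Yang, T.I. Lakoba, Universally-convergent squared-operator iteration methods for solitary waves in general nonlinear wave equations, Stud. Appl. Math. 118 (2007).

[5] J. Yang, Newton-conjugate-gradient methods for solitary wave computations, J. Comput. Phys. 228 (2009).

[6] J. Lu, L. Ying, Sparsifying preconditioner for soliton calculations, arXiv:1511.03756.

[7] Z. Chen, W. Liu, Z. Xie, W. Yi, Accelerated Nehari manifold optimization methods for computing ground state solutions of coupled elliptic systems, arXiv:2603.20859.

[8] Z. Chen, W. Liu, Z. Xie, W. Yi, Generalized Nehari manifold optimization for high-index saddle points with applications to indefinite elliptic problems, arXiv:2612.14746.

[9] B. Ilan, M.I. Weinstein, Band-edge solitons, nonlinear Schrödinger/Gross–Pitaevskii equations and effective media, Multiscale Model. Simul. 8 (2010); arXiv:1002.1986.

[10] T. Dohnal, H. Uecker, Coupled mode equations and gap solitons for the 2D Gross–Pitaevskii equation with a non-separable periodic potential, arXiv:0810.4499. See also T. Dohnal, D. Pelinovsky, G. Schneider, arXiv:0707.3731.

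[11] J. Xu, Iterative methods by space decomposition and subspace correction, SIAM Rev. 34 (1992).

[12] M.Sh. Birman, T.A. Suslina, Homogenization of a multidimensional periodic elliptic operator in a neighborhood of the edge of an internal gap, J. Math. Sci. 136 (2006).

[13] L. Theisen, B. Stamm, A scalable two-level domain decomposition eigensolver for periodic Schrödinger eigenstates in anisotropically expanding domains, arXiv:2311.08757.

[14] A.-M. Matache, I. Babuška, C. Schwab, Generalized $p$-FEM in homogenization, Numer. Math. 86 (2000). See also A.-M. Matache, C. Schwab, Two-scale FEM for homogenization problems, ESAIM: M2AN 36 (2002).

[15] V. Kazeev, I. Oseledets, M. Rakhuba, C. Schwab, Quantized tensor FEM for multiscale problems: diffusion problems in two and three dimensions, arXiv:2006.01455.

[16] D.E. Pelinovsky, A.A. Sukhorukov, Yu.S. Kivshar, Bifurcations and stability of gap solitons in periodic potentials, Phys. Rev. E 70 (2004).

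[17] Z. Huang, S. Jin, P.A. Markowich, C. Sparber, A Bloch decomposition-based split-step pseudospectral method for quantum dynamics with periodic potentials, SIAM J. Sci. Comput. 29 (2007).

[18] R.S. Dembo, S.C. Eisenstat, T. Steihaug, Inexact Newton methods, SIAM J. Numer. Anal. 19 (1982).

[19] W. Kirsch, B. Simon, Comparison theorems for the gap of Schrödinger operators, J. Funct. Anal. 75 (1987).

[20] M.I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, SIAM J. Math. Anal. 16 (1985); M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, Arch. Rational Mech. Anal. 105 (1989).

[21] M.S.P. Eastham, *The Spectral Theory of Periodic Differential Equations*, Scottish Academic Press, 1973.

[22] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1976, Chapters II and VII.

[23] A. Greenbaum, Comparison of splittings used with the conjugate gradient algorithm, Numer. Math. 33 (1979).

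[24] J.M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, Commun. Math. Phys. 34 (1973).
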